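\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of Nowik's theorem]{A short proof of Nowik's theorem on planar and spherical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nowik proved that connecting two regularly homotopic planar or spherical curves with at most $n$ crossings takes quadratically many singular moves in the worst case, and that no more than $n+2$ crossings are needed on the way. We give a short, self-contained proof. It also improves the lower bound asymptotically by a factor of three.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A generic regular homotopy of a closed curve in $\R^2$ or $S^2$ passes through finitely many self-tangencies and triple points. Nowik \cite{N1} determined how many are needed: in every regular homotopy class, the worst case for curves with at most $n$ crossings is of order $n^2$. Moreover, the quadratic bound can be met without ever exceeding $n+2$ crossings.

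His proof has two substantial ingredients. The upper bound rests on putting the arcs inside a minimal 2-gon into braid position, by an induction which cancels their maxima and minima. The lower bound rests on an invariant with values in a free abelian group of infinite rank, whose seven kinds of jumps are computed in a separate paper \cite{N2}.

The proof below uses neither. For the upper bound we keep Nowik's plan of collecting small loops on an outer arc, but we empty a 2-gon by a short descent in the manner of Steinitz. For the lower bound we use one number, a signed variance of winding numbers, which comes from Viro's formula for Arnold's invariant $J^-$. A variance ignores additive constants, so the winding numbers may be centered afresh at each move. The effect of the move is then evident from a symmetry, for all orientations of the strands and for both surfaces at once. Only the Jordan--Schoenflies theorem, Euler's formula and the basic properties of winding numbers are assumed.

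Section \ref{state} fixes the terminology and states the theorems. The two bounds are proved in Sections \ref{up} and \ref{low}. Section \ref{con} discusses earlier work and the origin of each idea.

\section{Definitions and statement of results}\label{state}

A \emph{curve} is an immersion of the oriented circle in $\R^2$ or $S^2$ whose only multiple points are transverse double points, called \emph{crossings}. Curves are taken up to ambient isotopy. The crossings cut a curve into \emph{edges}, and the components of its complement are its \emph{faces}. By Euler's formula, a curve with $n$ crossings has $n+2$ faces. An \emph{arc} of a curve is its restriction to an interval, so an arc goes straight through crossings.

A \emph{polygon} is a closed disc whose boundary lies on the curve. Its \emph{corners} are the crossings at which the boundary turns, and its \emph{sides} are the closed arcs between consecutive corners. A \emph{$k$-gon} has $k$ corners. A corner is \emph{convex} if the polygon covers just one of the four quadrants there; we do not require this. A polygon is \emph{empty} if its interior is a face. An empty 1-gon is called a \emph{curl}. We think of a curl as a small loop attached to the left or to the right of the curve.

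There are two \emph{basic moves}. A \emph{$J$ move} passes through a self-tangency, and either creates an empty 2-gon (an \emph{increasing} move) or removes one (a \emph{decreasing} move). An \emph{$S$ move} passes through a triple point, pushing one side of an empty 3-gon across the opposite corner.

The \emph{Whitney number} of a planar curve is the number of turns of its tangent. Attaching a curl on the left raises it by 1, and attaching one on the right lowers it by 1. For a spherical curve we delete a point from a face and keep only the parity, 0 or 1. Basic moves preserve the Whitney number. For $\omega\neq 0$, let $\delta_\omega$ be a circle with $|\omega|-1$ curls on its inside, oriented so as to have Whitney number $\omega$. Let $\delta_0$ be the figure eight, that is, a circle with one curl on its outside. On the sphere we use only $\delta_0$ and $\delta_1$.

\begin{dfn}
Fix one of the two surfaces. Let $d(c,c')$ be the least number of basic moves leading from $c$ to $c'$. Let $B^\omega_n$ consist of the curves having Whitney number $\omega$ and at most $n$ crossings, and let $\diam B^\omega_n$ be its diameter with respect to $d$.
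\end{dfn}

The following are the two main theorems of \cite{N1}. They hold both in the plane and on the sphere.

\begin{thm}\label{t1}
Whenever $B^\omega_n$ is nonempty,
$$\tfrac14n^2-n\ \leq\ \diam B^\omega_n\ \leq\ 6n^2+6n .$$
\end{thm}

\begin{thm}\label{t2}
Any two curves in $B^\omega_n$ are joined by a sequence of at most $6n^2+6n$ basic moves which stays in $B^\omega_{n+2}$.
\end{thm}

\section{Upper bound}\label{up}

We will bring every curve of $B^\omega_n$ to $\delta_\omega$. The following form of Steinitz's lemma supplies a place at which to simplify.

\begin{lemma}\label{lens}
Let $c$ be a planar curve with $m\geq1$ crossings, and let $p$ be a point on the boundary of the unbounded face which is not a crossing. After at most $m$ $S$ moves, made away from $p$, there is an empty 1-gon or 2-gon not containing $p$.
\end{lemma}

\begin{proof}
Call a polygon a \emph{lens} if it has at most two corners and does not contain $p$. Lenses exist: follow $c$ from $p$ until it first closes a loop. Let $D$ be a lens with the fewest faces. There are only $m+1$ bounded faces, so it suffices to show that if $D$ is not empty, then one $S$ move produces a lens with fewer faces.

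A \emph{chord} of a polygon is an arc of $c$ which runs through its interior and meets its boundary only at its two ends. Every nonempty polygon has a chord. For every polygon $P\subseteq D$ we have:
\begin{itemize}
\item[$(*)$] \emph{Each chord of $P$ is embedded, and no side of $P$ contains both its ends.}
\end{itemize}
Otherwise a loop of the chord, or the chord together with part of a side, would bound a lens smaller than $D$. In particular $D$ has two sides, $\alpha$ and $\beta$. Its corners lie on both sides, so no chord ends at a corner, and hence the corners are convex.

Call a polygon in $D$ a \emph{wedge} if its corners are convex, its intersection with $\alpha$ is one of its sides, $a$, and the rest of its boundary consists of a side $b$ and at most one further side, which is a single edge. Thus $D$ is a wedge. Given a nonempty wedge, let $q$ be a corner where $a$ meets $b$. Chords can end only in the interiors of $a$ and $b$, so by $(*)$ each joins $a$ to $b$. Take the chord whose end $x$ on $b$ is nearest to $q$. The part of $b$ from $q$ to $x$ is a single edge, so the 3-gon cut off at $q$ by this chord is a smaller wedge. Starting from $D$ and repeating, we reach an empty 3-gon $T\subset D$ which meets $\alpha$ exactly in one side.

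Push this side across the opposite corner $v$ of $T$. This $S$ move trims a small neighborhood of $T$ off $D$, and leaves a 2-gon with one face fewer. (If $v$ is interior to $D$, the corners of $D$ stay in place. If $v\in\beta$, then $T$ contains a corner of $D$, which advances along $\beta$ past $v$.)
\end{proof}

A curl can be slid along the curve through a crossing by three basic moves. The transverse strand enters the loop by an increasing $J$ move, passes the crossing of the curl by an $S$ move, and leaves the loop by a decreasing $J$ move. As in \cite{N1} we call this a \emph{$Z$ move}. It keeps the curl on the same side of the curve, left or right, and it creates two extra crossings only temporarily. We now reduce $c\in B^\omega_n$ to $\delta_\omega$ using only $S$ moves, decreasing $J$ moves and $Z$ moves.

\medskip
\noindent\emph{Step 1: reaching a circle with all its curls on one side.}
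If $c$ is spherical, delete a point from a face, so that this step takes place in the plane. Choose $p$ as in Lemma \ref{lens}. At each stage our curve will consist of a \emph{core} curve, together with a row of tiny curls attached near $p$, all on the same side. At first the core is $c$ and the row is empty.

Suppose the core has $m\geq1$ crossings, and apply Lemma \ref{lens} to it. The moves avoid $p$, so the row does not interfere with them. If we obtain an empty 2-gon, remove it by a $J$ move. If we obtain a curl, slide it to the row and stop counting it as part of the core. The core visits each of its other $m-1$ crossings twice, so in one of the two directions this takes at most $m-1$ $Z$ moves.

If the new curl is on the opposite side from its neighbor in the row, slide it onto the loop of that neighbor by one more $Z$ move. It arrives on the outside of the loop, and so gives the face inside the loop a second corner. This face is now an empty 2-gon, and a $J$ move removes both curls.

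Such a round costs at most $m+3(m-1)+4=4m+1$ basic moves. It lowers $m$, and $p$ stays on the boundary of the unbounded face of the core. So the core becomes an embedded circle after at most $\sum_{m=1}^n(4m+1)=2n^2+3n$ basic moves.

\medskip
\noindent\emph{Step 2: reaching $\delta_\omega$.}
Return to the original surface. We have a circle with $m\leq n$ curls on one side. If $m\leq 1$, or if the curve is planar and the curls are inside, it is one of the curves $\delta_j$, and $j=\omega$ since the Whitney number has not changed.

Otherwise the face on the other side of the circle is an empty $m$-gon, with one corner for each curl. Slide $m-2$ consecutive curls onto the loop of the next curl, by one $Z$ move each. The $m$-gon becomes an empty 2-gon, which we remove by a $J$ move. We have spent $3m-5$ basic moves, and are left with a circle with $m-2$ curls on one side. Repeating this, we reach $\delta_\omega$ within $3\big((n-1)+(n-3)+\cdots\big)\leq\frac34n^2$ basic moves.

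\medskip
The two steps together take at most $3n^2+3n$ basic moves. The number of crossings never rises, except by 2 during a $Z$ move. Joining two curves through $\delta_\omega$ therefore proves Theorem \ref{t2} and the upper bound of Theorem \ref{t1}. We also obtain:

\begin{cor}\label{min}
If $B^\omega_n$ is nonempty then it contains $\delta_\omega$, and so $n\geq\big||\omega|-1\big|$.
\end{cor}

\section{Lower bound}\label{low}

Label the faces $f$ of a planar or spherical curve $c$ by real numbers $w(f)$, so that the label on the left of each edge exceeds the label on its right by 1. The winding numbers of $c$ around the faces give such a labeling (on the sphere, first delete a point from a face), and any two labelings differ by a constant. Label each crossing $v$ by the average $w(v)$ of the labels of its four quadrants.

\begin{dfn}
For $j=1,2$ put
$$M_j=\sum_{\text{faces }f}w(f)^j-\sum_{\text{crossings }v}w(v)^j ,$$
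and let $V(c)=M_2-\frac12M_1^2$.
\end{dfn}

There are two more faces than crossings. So adding $s$ to all labels adds $2s$ to $M_1$ and $2sM_1+2s^2$ to $M_2$, and $V(c)$ does not depend on the labeling.

\begin{lemma}\label{jump}
A basic move changes $V$ by at most 2.
\end{lemma}

\begin{proof}
The move takes place in a small disc which the curve meets in two or three strands. To each strand associate the function on the disc which is $\frac12$ on its left, $-\frac12$ on its right, and $0$ on the strand. Before and after the move, choose the labeling which in the disc is the sum of these functions. This sum also gives the labels of the crossings in the disc, and the labels outside the disc do not change.

For an $S$ move, let $x,y,z$ be the values of the three functions on the 3-gon. The 3-gon has label $x+y+z$ and its corners have labels $x,y,z$, so together they contribute 0 to $M_1$. The move only reverses the signs of these four labels. Hence $M_1$ and $M_2$ are unchanged.

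For an increasing $J$ move, let $t\in\{0,1,-1\}$ be the label of the face between the two strands. The move cuts this face in two, and creates a 2-gon with label $-t$ and two crossings with label $0$. Hence $M_1$ is unchanged, and $M_2$ grows by $2t^2\leq2$. A decreasing $J$ move is the reverse of an increasing one.
\end{proof}

Let $B^\omega_n$ be nonempty. By reversing orientations we may assume $\omega\geq0$. Let $N$ be whichever of $n-1$ and $n$ has the parity of $\omega-1$. Corollary \ref{min} gives $N\geq|\omega-1|$, so there are integers $k,l\geq0$ with
$$k+l=N,\qquad 1+k-l=\omega .$$
We construct two curves in $B^\omega_n$ by attaching $k$ left curls and $l$ right curls to a counterclockwise circle, whose inside is labeled 1 and whose outside is labeled 0.

In the curve $c$ the curls stand side by side. Each left curl adds a face labeled 2 and a crossing labeled 1. Each right curl adds a face labeled $-1$ and a crossing labeled 0. Thus
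$$M_1=1+k-l,\qquad M_2=1+3k+l .$$

In the curve $c'$ the curls are nested: each left curl after the first is attached to the loop of the previous one, and so lies inside it, and likewise for the right curls. The faces carry the labels $-l,\dots,k+1$, once each, and the crossings carry the same labels except for the first and the last. Thus
$$M_1=1+k-l,\qquad M_2=(k+1)^2+l^2 .$$

By Lemma \ref{jump}, on either surface,
$$d(c,c')\ \geq\ \frac{V(c')-V(c)}2=\frac{k^2+l^2-N}2\ \geq\ \frac{N^2}4-\frac N2\ \geq\ \frac{n^2}4-n .$$
This completes the proof of Theorem \ref{t1}.

\section{Concluding remarks}\label{con}

The leading coefficient of our lower bound is $\frac14$, against $\frac1{12}$ in the arXiv version of \cite{N1}. The proof of Lemma \ref{jump} also shows which moves are forced. Only $J$ moves between oppositely directed strands change $V$, so the lower bound holds even if all other moves are free.

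In the upper bound we counted generously, and Nowik's leading coefficients can be recovered as follows. In Lemma \ref{lens} each lens may be chosen inside the previous one, since only minimality under inclusion is used. If the first minimal lens is not empty, all arcs in it are embedded. This persists under trimming, so the process ends with a 2-gon. A round of Step 1 therefore costs at most $3(m-1)$ moves, apart from the cancellations of curls, which number at most $n/2$ in all. This gives $\diam B^\omega_n\leq\frac92n^2+n$. In the plane one round of Step 2 already puts the remaining curls inside, which gives $\diam B^\omega_n\leq 3n^2+7n$.

We turn to the sources of the ideas. The $Z$ move, the storage of curls on an outer arc, and the two ways of removing a pair of curls are taken from \cite{N1}. That a minimal 2-gon can be emptied by $S$ moves is due to Steinitz \cite{SR}. Other treatments are in Przytycki and Traczyk \cite{PT} and in Hass and Scott \cite{HS}, and Chang and Erickson \cite{CE} recount the history. The device of a 3-gon with an uncrossed side is also known; see \cite{HS} and \cite[Lemma 7.6]{KM}. In Lemma \ref{lens} we allow non-convex corners and count the 2-gon itself as a wedge, so that the single observation $(*)$ does all the work.

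The quantity $V$ is not a new invariant. For a planar curve labeled by winding numbers, $M_1$ is the Whitney number, and $M_2=1-J^-$ is Viro's formula \cite{V} for Arnold's invariant \cite{A1}. The form of this formula in terms of faces and crossings is stated, for $J^+$, in \cite[Theorem 2.1]{KK}. Correcting $J^\pm$ by half the square of the Whitney number gives the spherical invariants of \cite{A2}. None of these facts was used above.

Arnold's invariants have served for lower bounds before, for instance for knot diagrams in \cite{HHSY}. Suwara and Yue \cite{SY} obtain quadratic bounds for framed unknots from a relative of Arnold's strangeness, and we recall strangeness being applied to nested loops in the plane in Erickson's lecture notes \cite{E}. The index formula for strangeness involves a base point and signs of crossings, and one must know that it is independent of the base point. The centering in Lemma \ref{jump} needs no such data, and it treats the sphere and the plane together. What this note contributes is that argument, and the resulting short route to the full statement of Nowik's theorems.

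\begin{thebibliography}{99}

\bibitem{A1} V. I. Arnold, \emph{Plane curves, their invariants, perestroikas and classifications}, Adv. Soviet Math. 21 (1994), 33--91.

\bibitem{A2} V. I. Arnold, \emph{The geometry of spherical curves and the algebra of quaternions}, Russian Math. Surveys 50 (1995), 1--68.

\bibitem{CE} H.-C. Chang and J. Erickson, \emph{Untangling planar curves}, Discrete Comput. Geom. 58 (2017), 889--920; arXiv:1702.00146.

\bibitem{E} J. Erickson, lecture notes on computational topology, University of Illinois at Urbana-Champaign.

\bibitem{HS} J. Hass and P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994), 25--43.

\bibitem{HHSY} C. Hayashi, M. Hayashi, M. Sawada and S. Yamada, \emph{Minimal unknotting sequences of Reidemeister moves containing unmatched RII moves}, arXiv:1011.3963.

\bibitem{KM} T. K\'alm\'an and H. Murakami, \emph{Root polytopes, parking functions, and the HOMFLY polynomial}, arXiv:1305.4925.

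\bibitem{KK} J. Kim and S. Kim, \emph{$J^+$-like invariants of periodic orbits of the second kind in the restricted three body problem}, arXiv:1708.08392.

\bibitem{N1} T. Nowik, \emph{Complexity of plane and spherical curves}, Duke Math. J. 148 (2009), 107--118; arXiv:0802.3021.

\bibitem{N2} T. Nowik, \emph{Order one invariants of spherical curves}, arXiv:0710.2101.

\bibitem{PT} J. H. Przytycki and P. Traczyk, \emph{Invariants of links of Conway type}, Kobe J. Math. 4 (1987), 115--139; arXiv:1610.06679.

\bibitem{SR} E. Steinitz and H. Rademacher, \emph{Vorlesungen \"uber die Theorie der Polyeder}, Springer, 1934.

\bibitem{SY} P. Suwara and A. Yue, \emph{An index-type invariant of knot diagrams giving bounds for unknotting framed unknots}, arXiv:1707.02369.

\bibitem{V} O. Viro, \emph{Generic immersions of the circle to surfaces and the complex topology of real algebraic curves}, Amer. Math. Soc. Transl. Ser. 2, 173 (1996), 231--252.

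\end{thebibliography}

\end{document}
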